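\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\begin{center}
{\Large\textbf{Twelve Balls Touching a Ball:\\[.2cm] Odd Permutations and the Configurations FCC and HCP}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study motions of twelve equal balls touching the unit ball. We show that a motion of unit balls which performs an odd permutation of the icosahedral configuration has to pass through the configuration FCC or HCP. Thus the configuration space is disconnected for every radius $r>1$ for which it is nonempty, as conjectured by Kusner, Kusner, Lagarias and Shlosman.
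\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Conf[r]$ be the space of configurations of twelve labelled non-overlapping balls of radius $r$ touching the unit ball. Three configurations play a special role:
\begin{itemize}
\item the \emph{icosahedral} configuration, called DOD in \cite{KKLS}, in which the points of contact are the vertices of a regular icosahedron;
\item the configuration FCC, in which they are the vertices of a cuboctahedron;
\item the configuration HCP, obtained from FCC by turning one half through $\pi/3$.
\end{itemize}
The last two exist only for $r\le1$. By a theorem of Fejes T\'oth \cite{FT}, the space $\Conf[r]$ is nonempty exactly for $r\le r_{\max}\approx1.1085$, and then it contains the icosahedral configurations.

Conway and Sloane \cite[Appendix to Chapter 1]{CS} showed that for $r=1$ the balls of the icosahedral configuration can be permuted arbitrarily. Even permutations are generated by turning a ring of five balls. Odd permutations are obtained by a motion through FCC. The local structure of $\Conf[1]$ at FCC and HCP is discussed in \cite{KKLS,OS}.

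Kusner, Kusner, Lagarias and Shlosman \cite[Sections 1.1 and 6]{KKLS} record the folklore conjecture that $r=1$ is the largest radius for which $\Conf[r]$ is connected. Their conjectures raise two questions about obstructions to motion:
\begin{itemize}
\item Is $\Conf[r]$ disconnected for every $r\in(1,r_{\max}]$?
\item For $r=1$, does every motion performing an odd permutation pass through FCC or HCP?
\end{itemize}
We answer both questions affirmatively. It follows that for $r$ slightly larger than $1$ the permutations which can be performed are exactly the even ones. We do not prove that $\Conf[1]$ is connected.

The proof follows the graph formed by the pairs of contact points at distance less than $\pi/2$. Near an icosahedral configuration this graph contains a certain graph $P$ with $25$ edges, and a labelled copy of $P$ has a parity. We show that when an edge of $P$ disappears, either another copy of the same parity is present, or the configuration is FCC or HCP. To this end we add up, with positive weights, the twelve equations saying that the angles around a point sum to $2\pi$. The resulting inequalities are sharp at FCC and HCP. We use twelve systems of weights, all written out below. Checking them takes only elementary arithmetic.

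The graph of short distances, and the deformation of its faces until a diagonal reaches a threshold, come from Leech's treatment of the thirteen spheres problem \cite{L}. Linear programming with the angle sums is used by Hales \cite{H} and by Musin and Tarasov \cite{MT}.

In the next section we fix notation, state the theorem and derive its consequences for the connected components. Section \ref{calc} contains the calculation. The inequalities of spherical trigonometry on which it rests are proved in Section \ref{trig}.

\section{Preliminaries}

\subsection{Configuration space}

We represent a ball by its point of contact with the unit sphere $\mathbb S^2$ and write $|uv|$ for the spherical distance. Two balls of radius $r$ do not overlap if and only if $|uv|\ge2\arcsin\frac r{1+r}$. So $X:=\Conf[1]$ is the space of labelled twelve-tuples with all distances at least $\pi/3$. Let $\mathcal K\subset X$ be the set of all labelled configurations FCC and HCP. For $r>1$ we have $\Conf[r]\subset X\setminus\mathcal K$. An arc is \emph{short} if its length is less than $\pi/2$.

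\subsection{The graph $P$}

We label the points by $N$, $S$, $a_i$, $b_i$, where $i\in\mathbb Z/5$. Let $P$ be the graph with the edges
\[Na_i,\quad Sb_i,\quad a_ia_{i+1},\quad b_ib_{i+1},\quad a_ib_i .\]
It is planar and $3$-connected. Its faces are ten triangles and the five quadrilaterals $Q_i=a_ia_{i+1}b_{i+1}b_i$. We call $a_ib_{i+1}$ the \emph{right} diagonal of $Q_i$ and $b_ia_{i+1}$ the \emph{left} one. Let $M$ be the set of right diagonals. Then $I=P\cup M$ is the graph of the icosahedron.

All automorphisms of $I$ are even permutations, because the rotation group is simple and the antipodal map consists of six transpositions. We shall use the shift $i\mapsto i+1$ and the automorphisms
\[\iota\colon\ N\leftrightarrow S,\ a_i\leftrightarrow b_{-i},\qquad\quad
\vartheta=(a_2\,b_3)(N\,b_4)(a_1\,S)(a_0\,b_0).\]
Both $\iota$ and $\vartheta$ preserve the edge $a_2b_3$. We put
\[M'=\vartheta M=\{a_2b_3,\ Na_3,\ Sb_2,\ a_4a_0,\ b_0b_1\}.\]
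The permutation $\kappa\colon N\leftrightarrow S$, $a_i\leftrightarrow b_i$ is even as well. It preserves $P$ and exchanges right and left diagonals.

Let $U_0\subset X$ be the set of configurations in which all edges of $P$ are short. Let $U$ be the union of the images of $U_0$ under all even relabellings. The set $U$ is open in $X$ and invariant under rotations.

\begin{theorem}\label{main}
The closure of $U$ is contained in $U\cup\mathcal K$.
\end{theorem}

\subsection{Connected components}

\begin{corollary}\label{bottle}
Every path in $\Conf[1]$ joining two icosahedral configurations which differ by an odd permutation passes through FCC or HCP. For $1<r\le r_{\max}$ the space $\Conf[r]$ is disconnected, and so is $\Conf[r]/SO(3)$.
\end{corollary}

\begin{proof}
In an icosahedral configuration the short arcs form a $5$-regular plane graph. If this graph contains $P$, it is obtained by adding the five right or the five left diagonals, so it is $I$ or $\kappa I$. Hence a relabelling of the icosahedron with graph $I$ lies in $U$ if and only if it is even. By Theorem \ref{main}, the set $U\setminus\mathcal K$ is open and closed in $X\setminus\mathcal K$.
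\end{proof}

\begin{corollary}
There is $r_1>1$ such that for $1<r<r_1$ the permutations of the icosahedral configuration realized by paths in $\Conf[r]$ form exactly the alternating group $\mathbb A_{12}$.
\end{corollary}

\begin{proof}
The $5$-cycles on the neighbours of a vertex generate $\mathbb A_{12}$, see \cite{CS}. We realize such a cycle by a form of the modified move of \cite[Section 6]{KKLS}. Slide both rings along meridians to distance $\pi/3$ from their poles. Add $j/5$ degrees to the longitude of $b_j$, $j=0,\dots,4$. Turn the lower ring through $2\pi/5$, and then undo the two adjustments.

Neighbours in a ring stay more than $\pi/3$ apart, since their longitudes differ by more than $71^\circ>\arccos\frac13$. At any moment at most one point $b_j$ is on the meridian of a point $a_i$. So the pairs at distance $\pi/3$ form a forest, and the differentials of their distances are independent. A partition of unity along the path gives a perturbation which makes all distances larger than $\pi/3$.
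\end{proof}

\noindent\textbf{Remark.} Our argument concerns the components which meet $U$. It does not decide whether $\Conf[r]$ has components containing no icosahedral configuration.

\section{The boundary of $U$}\label{calc}

\subsection{Four frames}

A \emph{frame} is a triangulation with some marked edges, no two in one triangle. Deleting a marked edge leaves a quadrilateral, which has a \emph{second diagonal}. A configuration $x\in X$ is \emph{carried} by the frame if:
\begin{itemize}
\item the unmarked edges have length at most $\pi/2$ and form a plane graph with the prescribed faces;
\item none of the second diagonals is short.
\end{itemize}
We need four frames.
\begin{itemize}
\item $T_1$ is $I$ with $a_2b_3$ replaced by the marked edge $a_3b_2$.
\item $T_1^*$ is $T_1$ with $a_3a_4$ replaced by the marked edge $Nb_4$.
\item $T_2$ is $P$ with the left diagonals of $Q_4,Q_0$ and the right diagonals of the other quadrilaterals. All five diagonals are marked.
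\item $T_3$ is defined in the same way, with the left diagonals in $Q_1,Q_3$.
\end{itemize}

\begin{proposition}\label{walls}
The configuration $x$ belongs to $\mathcal K$ in each of the following cases:
\begin{itemize}
\item[(i)] $x$ is carried by $T_2$ or $T_3$, and an edge of $P$ has length $\pi/2$;
\item[(ii)] $x$ is carried by $T_1$, and an edge of $P\setminus M'$ has length $\pi/2$;
\item[(iii)] $x$ is carried by $T_1^*$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ lie in the closure of $U$ but not in $U$. After an even relabelling, $x$ is a limit of points of $U_0$. The edges of $P$ then have length at most $\pi/2$. By Lemma \ref{arcs} two of them could meet only by crossing transversally. Such a crossing would persist in $U_0$, where it is impossible. So they form a plane graph, with the faces listed above. By Lemmas \ref{arcs} and \ref{faces}, a short diagonal lies inside its quadrilateral, and each $Q_i$ has at most one.

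Using $\kappa$, we may assume that at most two left diagonals are short. Let $n$ be the number of right diagonals which are not short. If $n=0$, then all edges of $I$ have length at most $\pi/2$, and one of them has length exactly $\pi/2$. Relabel by an automorphism of $I$ so that this edge is $a_2b_3$. Now $n\ge1$, and no left diagonal is short. Thus we may assume $n\ge1$. Since $x\notin U$, some edge of $P$ has length $\pi/2$.

Let $n\ge2$. Choose two quadrilaterals whose right diagonals are not short, including all those with a short left diagonal. After a shift they are $Q_4,Q_0$ or $Q_1,Q_3$, and case (i) applies.

Let $n=1$. After a shift, $x$ is carried by $T_1$. If all edges of $P$ of length $\pi/2$ belonged to $M'$, then all edges of $I\setminus M'=\vartheta P$ would be short, and $x$ would lie in $U$. So case (ii) applies.
\end{proof}

\subsection{A linear inequality}\label{linear}

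To an arc $g$ with $\pi/3\le|g|\le\pi/2$ we attach the number $t_g=1-2\cos|g|\in[0,1]$. Let $\alpha=\arccos\frac13$ be the angle of the regular triangle with side $\pi/3$, and let $A=\pi-2\alpha$. The square with side $\pi/3$ has angle $\alpha+A$ and diagonal $\pi/2$. Put
\[\rho=\frac{\alpha-A}{A}\approx0.811103,\qquad
\gamma=\frac{\pi/3-\arctan\sqrt2}{A}\approx0.135184,\]
\[\delta=\rho-\frac{4(\alpha-\arctan2)}{A}\approx0.082455 .\]

Fix a frame and positive weights $w_v$ on its vertices. For an edge $g=uv$ with opposite vertices $o,o'$ put
\[\sigma_g=w_o+w_{o'}-\rho(w_u+w_v).\]
A \emph{state} is a choice of marked edges to be \emph{switched}. A switched edge is replaced by the second diagonal, taken with length $\pi/2$. The two triangles on that diagonal are called \emph{special}. We may also declare special a triangle with an unmarked side known to have length $\pi/2$. In both cases we call that side the \emph{base}. All other triangles are \emph{ordinary}.

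The weights are \emph{admissible} if in every state:
\begin{itemize}
\item in an ordinary triangle, no weight exceeds $\frac32$ times the sum of the other two;
\item in a special triangle, the weight opposite to the base is at least the mean of the other two.
\end{itemize}

In a given state we define the \emph{slope} $s_g$ of an edge as follows. For a switched edge we set $s_g=\sigma_g$ and $t_g=1$. For any other edge $uv$ we add the contributions of its two triangles. A triangle $uvo$ contributes
\begin{equation}\label{ord}
w_o-\tfrac\rho2(w_u+w_v)
\end{equation}
if it is ordinary, or if it is special with base $uv$. A special triangle with base $vo$ contributes
\begin{equation}\label{spe}
\tfrac{1+\rho}2\,w_o+\gamma w_v-\tfrac12w_u-0.2\,\bigl(w_u-w_v-\tfrac12w_o\bigr)_+ .
\end{equation}
The last term of (\ref{spe}) is omitted when $t_{uv}=1$ is known.

Finally we subtract the \emph{charges}. For a corner $v$ of an ordinary triangle $vuo$ put
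\begin{equation}\label{D}
D_v=\bigl(\max\{w_u+w_o,\ 2w_u-w_o,\ 2w_o-w_u\}-3w_v\bigr)_+ .
\end{equation}
The amount $0.27D_v$ is subtracted from the slope of $vu$ or of $vo$, or is divided between them in any way.

A \emph{reference set} is a set $R$ of edges such that each vertex $v$ is an end of $\deg v-4$ of them and is opposite to $6-\deg v$ of them.

\begin{proposition}\label{ineq}
Let $x$ be carried by a frame with admissible weights and a reference set $R$. Then there are a state and numbers $t_g\in[0,1]$ such that
\begin{equation}\label{LP}
\sum_g\bigl(s_gt_g+\delta_g\min\{t_g,1-t_g\}\bigr)-\sum_{g\in R}\sigma_g\le0 .
\end{equation}
Here $\delta_{uv}=\delta(w_u+w_v)$ if both triangles at $uv$ are ordinary, and $\delta_{uv}=0$ otherwise. For unmarked and for short marked edges, $t_g=1-2\cos|g|$. For the remaining marked edges, $t_g=1$.
\end{proposition}

The proof is in Section \ref{trig}. We use the following reference sets, written with the marked edges first:
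\[\begin{array}{ll}
T_2\colon& R_2=\{a_0b_4,\ a_1b_0\,;\ Na_3,\ a_1a_2,\ b_3b_4,\ Sb_2\},\\[.2em]
T_3\colon& R_3=\{a_2b_1,\ a_4b_3\,;\ Na_2,\ a_4a_0,\ b_0b_1,\ Sb_3\},\\[.2em]
T_1\colon& R_F=\{a_3b_2\,;\ a_3a_4,\ b_1b_2,\ Na_1,\ Sb_4,\ a_0b_0\},\\[.2em]
T_1\colon& R_H=\{a_3b_2\,;\ a_3a_4,\ Na_1,\ Sb_2,\ a_0b_1,\ b_4b_0\}.
\end{array}\]
For $T_1^*$ we use $R_F$ and $R_H$ with $a_3a_4$ replaced by the marked edge $Nb_4$. Deleting $R$ from the frame leaves the contact graph of FCC for $R_F$, and that of HCP in the other cases.

Suppose that $t$ is the indicator $1_R$ of the set $R$. Then the $24$ edges outside $R$ have length $\pi/3$. Each of the six quadrilaterals is a rhombus with no short diagonal. The diagonals of such a rhombus satisfy $\cos\frac p2\cos\frac q2=\frac12$, so it is a square. Thus
\begin{equation}\label{equal}
t=1_R\quad\text{implies}\quad x\in\mathcal K .
\end{equation}

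\subsection{Twelve systems of weights}

We now prove Proposition \ref{walls}, beginning with a reduction by symmetry.

In case (i), the map $\iota$ preserves the frame. So it suffices to treat one edge from each $\iota$-orbit in $P$. This is done in rows 1--4 of the tables below.

In case (ii), the maps $\iota$ and $\vartheta$ preserve $T_1$. They have seven orbits on the $21$ edges of $P\setminus M'$, represented by
\[a_0b_0,\quad b_4b_0,\quad Na_2,\quad Na_4,\quad a_2b_2,\quad a_3a_4,\quad Na_1 .\]
The first five are treated in rows 5--9. If $|a_3a_4|=\pi/2$, then $x$ is carried by $T_1^*$. The same holds after an even relabelling if $|Na_1|=\pi/2$, because an automorphism of $I$ takes the ordered pair $(Na_1,a_2b_3)$ to $(a_2b_3,a_3a_4)$.

In case (iii), the map $\vartheta$ preserves $T_1^*$ and exchanges $Na_1$ and $Sb_4$. So rows 10--12 cover all possibilities.

The weights are as follows. All of them are admissible.
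\begin{center}\small
\begin{tabular}{r|c|r|rrrrr|rrrrr|r}
 & &$N$&$a_0$&$a_1$&$a_2$&$a_3$&$a_4$&$b_0$&$b_1$&$b_2$&$b_3$&$b_4$&$S$\\\hline
1&$T_2$&100&73&117&105&83&43&64&55&80&95&85&62\\
2&$T_2$&100&73&117&105&83&43&64&55&80&95&85&105\\
3&$T_3$&100&105&85&115&89&120&82&100&80&93&59&42\\
4&$T_3$&100&105&85&115&89&120&82&100&80&93&59&79\\\hline
5&$T_1$&4&3&4&3&5&5&3&5&5&3&4&4\\
6&$T_1$&100&102&100&60&100&104&79&120&118&64&65&110\\
7&$T_1$&60&112&100&53&84&65&112&126&120&53&60&100\\
8&$T_1$&57&118&100&10&100&118&115&120&61&61&120&73\\
9&$T_1$&57&118&100&10&100&118&150&120&61&61&120&102\\\hline
10&$T_1^*$&73&118&100&36&45&55&118&136&111&36&73&100\\
11&$T_1^*$&130&126&100&42&73&108&126&132&114&42&130&100\\
12&$T_1^*$&1106&1498&1050&428&490&1069&1250&1338&1127&346&1240&950
\end{tabular}
\end{center}

In rows 8 and 9 the triangle $a_1a_2b_2$, with base $a_2b_2$, is declared special. We never charge an edge of $R$. Otherwise we charge the one of the two edges whose slope before all charges is larger, and we divide the charge equally in case of a tie.

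The left side of (\ref{LP}) is a sum of functions of one variable, each linear on $[0,\frac12]$ and on $[\frac12,1]$. So its minimum $\Gamma$, under the hypothesis of a row, is found by comparing the values at $0,\frac12,1$ for each edge separately. The next table records the result.
\begin{itemize}
\item An edge listed alone under ``hypothesis'' has length $\pi/2$. Commas separate alternatives.
\item The numbers $\sigma_g$ refer to the unmarked edges of $R$, in the order given above. On the marked edges of $R$ we always have $\sigma_g<0$.
\item The number $m$ is the least slope outside $R$, over all states and after the charges. An edge restricted to $t\le\frac12$ is left out.
\item The entry $0^*$ means that the left side of (\ref{LP}) is nonnegative in all states and can vanish only at $t=1_R$.
\end{itemize}
The values of $\sigma_g$ and $m$ are rounded.

\begin{center}\footnotesize
\begin{tabular}{r|p{4.9cm}|c|l|c|c}
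 &hypothesis&$R$&$\sigma_g$ on $R$&$m$&$\Gamma$\\\hline
1&$Sb_2$&$R_2$&$-0.43,\,-0.06,\,-1.00,\,34.82$&0.21&$0^*$\\
 &other $Sb_i$, $a_2a_3$, $a_3a_4$, $a_4a_0$, $a_0b_0$, $a_2b_2$, $a_4b_4$&&&&$>2.8$\\
2&$b_3b_4$&$R_2$&$-0.43,\,-0.06,\,42.00,\,-0.05$&0.21&$0^*$\\
 &$b_4b_0$&&&&$>7.6$\\
3&$Sb_3$&$R_3$&$-0.39,\,-0.50,\,-0.62,\,29.50$&0.16&$0^*$\\
 &other $Sb_i$, $a_0a_1$, $a_1a_2$, $a_0b_0$, $a_1b_1$, $a_2b_2$&&&&$>5.3$\\
4&$b_0b_1$&$R_3$&$-0.39,\,-0.50,\,36.38,\,-0.51$&0.16&$0^*$\\
 &$b_1b_2$, $b_2b_3$&&&&$>7.4$\\\hline
5&$a_0b_0$&$R_F$&$-0.11,\,-0.11,\,-0.49,\,-0.49,\,5.13$&0.51&$0^*$\\
6&$b_4b_0$&$R_H$&$-0.47,\,-0.22,\,-0.93,\,-1.06,\,97.20$&1.06&$0^*$\\
7&$Na_2$, $Na_4$&$R_F$&$-0.85,\,0.47,\,35.22,\,35.22,\,9.31$&0.56&$>11.8$\\
8&$a_2b_2$ and $t_{a_4a_0}\le\frac12$&$R_F$&$0.18,\,26.19,\,0.66,\,19.46,\,49.01$&0.18&$>1.7$\\
9&$a_2b_2$ and $t_{a_4a_0}\ge\frac12$&$R_F$&$0.18,\,55.19,\,0.66,\,30.94,\,20.62$&0.18&$>5.2$\\\hline
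10&$t_{Na_1}\ge\frac12$ and $t_{Sb_4}\ge\frac12$&$R_F$&$-0.34,\,13.68,\,13.68,\,-0.42$&0.08&$0^*$\\
11&$t_{Na_1}\le\frac12$ and $t_{Sb_4}\le\frac12$&$R_H$&$-18.55,\,0.42,\,16.74,\,0.36$&0.36&$>1.0$\\
12&$t_{Na_1}\ge\frac12\ge t_{Sb_4}$&$R_H$&$177.26,\,-0.66,\,-0.29,\,-0.65$&0.23&$0^*$
\end{tabular}
\end{center}

For the edges restricted to a half of $[0,1]$, the corresponding term of (\ref{LP}) has the following values.
\begin{itemize}
\item On $[0,\frac12]$ it vanishes at $0$. At $\frac12$ it equals $0.02$ in row 8, $0.21$ in row 11 and $0.13$ in row 12.
\item On $[\frac12,1]$ its values at $\frac12$ and at $1$ are $17.52$ and $15.58$ in row 9, $13.97$ and $13.68$ in row 10, $177.52$ and $177.26$ in row 12.
\end{itemize}
The only slope on $R$ which is lowered by a switch is that of $b_3b_4$ in rows 1 and 2. It drops by $0.72$ when $a_3b_4$ is switched, and this switch adds $\sigma_{a_3b_4}=1.73$ to the sum.

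\medskip\noindent\textbf{Example.} In row 1 the only charges come from the corners at $a_4$ and $b_1$. They are at most $14.58+10.53$ on $a_3a_4$, $11.88+7.83$ on $a_4a_0$, $4.32$ on $b_0b_1$ and $8.64$ on $b_1b_2$. The least slopes over all states are:
\begin{center}\small
\begin{tabular}{l|rrrrr}
$i$&0&1&2&3&4\\\hline
$Na_i$&19.7&2.0&33.7&$-0.43$&40.0\\
$Sb_i$&37.8&49.1&34.82&37.7&39.8\\
$a_ia_{i+1}$&9.9&$-0.06$&42.5&57.7&68.3\\
$b_ib_{i+1}$&55.3&60.9&25.1&$-1.72$&6.7\\
$a_ib_i$&38.8&4.5&44.0&43.1&50.4\\
diagonal of $Q_i$&$-18.8$&0.21&0.78&1.73&$-21.2$
\end{tabular}
\end{center}
All slopes outside $R_2$ are positive, and $\sigma_g<0$ on $R_2\setminus\{Sb_2\}$. So $t_{Sb_2}=1$ and (\ref{LP}) force $t=1_R$. The other edges listed in row 1 have slope larger than $\sigma_{Sb_2}+2.8$, so none of them can have $t=1$.

\medskip
In every row, (\ref{LP}) either is impossible or forces $t=1_R$. By (\ref{equal}), Proposition \ref{walls} follows.

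\section{Angle inequalities}\label{trig}

\subsection{Arcs and faces}

In this subsection all vertices are points of a configuration $x\in X$.

\begin{lemma}\label{arcs}
An arc of length at most $\pi/2$, or a convex triangle with such sides, contains no point of $x$ other than its vertices. Two such arcs with four distinct ends meet only if they are the diagonals, of length $\pi/2$, of a square.
\end{lemma}

\begin{proof}
Let $p=\sum\lambda_iv_i$, $\lambda_i\ge0$, be a point of the arc or triangle. Then $1\ge\sum\lambda_i^2$, so $\sum\lambda_i\le\sqrt3$. If $p$ were another point of $x$, we would get $1=\sum\lambda_i(p,v_i)\le\sqrt3/2$.

Now let $p=\lambda a+\mu b=\lambda'c+\mu'd$ be a common point of two arcs. Then $1=(p,p)\le\frac12(\lambda+\mu)(\lambda'+\mu')\le1$. Equality forces $|ab|=|cd|=\pi/2$, and the other four distances equal $\pi/3$.
\end{proof}

\begin{lemma}\label{faces}
Let $F$ be a region containing no point of $x$ and bounded by three or four arcs of length at most $\pi/2$. In the first case $F$ is a convex triangle. In the second case one of the following holds:
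\begin{itemize}
\item $F$ is strictly convex;
\item $F$ has an interior diagonal of length at most $\pi/2$, and the other diagonal is longer than $\pi/2$;
\item $F$ is a lune with two vertices at its tips, and all four arcs have length $\pi/2$.
\end{itemize}
In particular a short diagonal is interior.
\end{lemma}

\begin{proof}
The boundary has length at most $2\pi$, so it lies in a closed hemisphere. All twelve points cannot lie there, since $12(1-\cos\frac\pi6)>1-\cos\frac{2\pi}3$. Hence $F$ lies in this hemisphere.

If the length is $2\pi$, two opposite vertices are antipodal, and $F$ is a lune. Otherwise $F$ lies in an open hemisphere. If a quadrilateral $acbd$ there is not strictly convex, then one vertex, say $c$, lies in the triangle $abd$. So $cd$ is interior and $|cd|\le\pi/2$. Also $|ab|>\pi/2$ by Lemma \ref{arcs}.
\end{proof}

\subsection{Triangles}

Consider a triangle with angles $\alpha_i$ and weights $w_i\ge0$, $i=1,2,3$. Let $u_i=(1-t_i)/2$ be the cosine of the side opposite to $\alpha_i$. Put
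\[W=\sum w_i\alpha_i,\qquad V^2=1-u_1^2-u_2^2-u_3^2+2u_1u_2u_3 .\]
The law of cosines gives
\begin{equation}\label{der}
-\frac{\partial W}{\partial u_3}=\frac nV,\qquad
n=w_3-\frac{w_1(u_2-u_1u_3)+w_2(u_1-u_2u_3)}{1-u_3^2}.
\end{equation}
If all $t_i\in[0,1]$, then $V^2\ge\frac12$, since $V^2$ is concave in each variable and this holds at the corners of the cube.

\begin{lemma}\label{ordinary}
Let all $t_i\in[0,1]$, and let no weight exceed $\frac32$ times the sum of the other two. With $\{i,j,k\}=\{1,2,3\}$ and $D_i$ as in (\ref{D}),
\[\frac{W-\alpha\sum w_i}{A}\ge\sum_i\Bigl[\bigl(w_i-\tfrac\rho2(w_j+w_k)\bigr)t_i+\tfrac\delta2(w_j+w_k)\min\{t_i,1-t_i\}-0.27D_it_jt_k\Bigr].\]
\end{lemma}

\begin{proof}
We first separate the variables. Write $u=u_3$, $p=t_2/2$, $q=t_1/2$. Let $n_0,V_0$ be the values of $n,V$ at $p=q=0$. Then
\[n_0=w_3-\frac{w_1+w_2}{2(1+u)},\qquad n=n_0+\frac{p(w_1-uw_2)+q(w_2-uw_1)}{1-u^2},\]
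\[V_0^2=\tfrac12(1-u)(1+2u),\qquad V^2=V_0^2+(1-u)(p+q)-p^2-q^2+2upq .\]
Since $p,q,u\in[0,\frac12]$, we get $1\le V/V_0\le1+\frac{p+q}{1+2u}$. Therefore
\[\frac nV-\frac{n_0}{V_0}\ge-\frac{pE_1+qE_2}{V},\qquad
E_1=\frac{(n_0)_+}{1+2u}-\frac{w_1-uw_2}{1-u^2},\]
where $E_2$ is obtained by exchanging the indices $1$ and $2$.

We claim that $E_1\le D_1/2$. As a function of $w_1$, the expression $E_1$ decreases with slope at most $\frac32$ in absolute value. So it is enough to show $E_1\le0$ when $D_1=0$. In that case $w_1\ge w_2/2\ge uw_2$. Moreover
\[(1+2u)(w_1-uw_2)-(1-u^2)n_0=(1+u)\bigl[\tfrac32w_1+(\tfrac12-2u)w_2-(1-u)w_3\bigr],\]
and the bracket is nonnegative at $u=0$ and at $u=\frac12$. This proves the claim.

Regard $W$ as a function of $(t_1,t_2,t_3)$. Integration in $u$ gives
\[W(t_1,t_2,t_3)\ge W(t_1,t_2,0)+W(0,0,t_3)-W(0,0,0)-\tfrac{\sqrt2}8(D_1t_2t_3+D_2t_1t_3).\]
The same estimate, with the indices permuted, separates $t_1$ and $t_2$ in $W(t_1,t_2,0)$. Note that $\sqrt2/8<0.27A$.

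It remains to bound $W(0,0,t)$. This function is concave, that is, $n_0/V_0$ increases with $u$. By linearity it suffices to check two cases. If $w_3=0$, the claim says that $(1+u)V_0$ increases on $[0,\frac12]$, which is clear from its logarithmic derivative. If $w_3=\frac32(w_1+w_2)$, the logarithmic derivative of $n_0/V_0$ is
\[\frac1{(2+3u)(1+u)}+\frac1{2(1-u)}-\frac1{1+2u}\ \ge\ \frac{2-5u}4+\frac{1+u}2-(1-u)\ \ge\ 0 .\]
So $W(0,0,t)$ lies above its linear interpolation at $t=0,\frac12,1$. At these points the angles $(\alpha_3,\alpha_1)$ are $(\alpha,\alpha)$, $(\frac\pi2,\arctan2)$ and $(\alpha+A,\arctan\sqrt2)$. This gives the stated coefficients.
\end{proof}

\begin{lemma}\label{special}
Let $t_3=1$, $t_1,t_2\in[0,1]$ and $2w_3\ge w_1+w_2$. Then
\[\frac{W-\alpha\sum w_i}{A}\ge w_3-\tfrac\rho2(w_1+w_2)+c_1t_1+c_2t_2,\]
where
\[c_1=\tfrac{1+\rho}2w_1+\gamma w_2-\tfrac12w_3-0.2\,(w_3-w_2-\tfrac12w_1)_+\]
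and $c_2$ is obtained by exchanging $w_1$ and $w_2$. The last term of $c_i$ may be omitted if $t_i=1$.
\end{lemma}

\begin{proof}
At $u_3=0$ we have $\partial^2W/\partial u_1\partial u_2=(w_3-w_1u_2-w_2u_1)/V^3\ge0$. So it suffices to treat the case $t_2=0$. Put $v=u_1$, so that $V^2=\frac34-v^2$. The derivatives in $v$ are
\[\alpha_1'=-\frac1V,\qquad\alpha_2'=-\frac{v}{2(1-v^2)V},\qquad\alpha_3'=\frac1{2(1-v^2)V}.\]
As $t_1$ goes from $0$ to $1$, the angles change by $\frac{1+\rho}2A$, $\gamma A$ and $-\frac12A$. Let $f_i$ be the difference between $\alpha_i$ and its chord. It vanishes at both ends.

The functions $\alpha_1$ and $\alpha_2$ are concave. So is $\alpha_3+2\alpha_1$, whose derivative is $-2V/(1-v^2)$. Hence $f_1\ge0$, $f_2\ge0$ and $f_3+2f_1\ge0$.

The derivative of $\alpha_3+\alpha_2$ is $1/(2(1+v)V)$. It first decreases and then increases. Its final value $\sqrt2/3<0.48$ is below its mean value $A(1-2\gamma)>0.49$. Hence $f_3+f_2\ge0$.

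Finally, $\alpha_3$ is convex in $t_1$ with initial slope $-\sqrt2/3>-0.7A$, so $f_3\ge-0.2At_1$. These estimates give $\sum w_if_i\ge-0.2At_1(w_3-w_2-\frac12w_1)_+$.
\end{proof}

\subsection{Quadrilaterals}

\begin{lemma}\label{flex}
Let $F$ be a quadrilateral as in Lemma \ref{faces}, with no short diagonal and with nonnegative weights at its vertices. Then there is a quadrilateral with the same sides and with an interior diagonal of length $\pi/2$, whose weighted sum of angles is not larger.
\end{lemma}

\begin{proof}
A lune can be narrowed to angle $\pi/2$, which does not increase any angle. So by Lemma \ref{faces} we may assume that $F=acbd$ is strictly convex and that both diagonals are longer than $\pi/2$. Choose the notation so that $w_a+w_b\ge w_c+w_d$.

Vary $\ell=|ab|$, keeping the sides fixed, as long as $F$ stays strictly convex with both diagonals longer than $\pi/2$. At each end of this interval there is an interior diagonal of length $\pi/2$, because loss of strict convexity produces an interior diagonal of length at most $\pi/2$. It remains to show that the weighted sum is concave in $\ell$.

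We do this for each of the two triangles on $ab$. In the notation of (\ref{der}) we have $w_3\le w_1+w_2$, $u_1,u_2\in[0,\frac12]$ and $k:=-u_3\ge0$. Put
\[G=\frac{u_2+u_1k}{1-k^2},\qquad H=\frac{u_1+u_2k}{1-k^2},\qquad Y=\frac{V^2}{1-k^2}.\]
Then $dW/d\ell=(w_3-w_1G-w_2H)/\sqrt Y$. The derivatives in $k$ satisfy
\[Y'=-2GH,\qquad G'=\frac{H+kG}{1-k^2}\ge\frac H{1-k^2},\qquad H'\ge\frac G{1-k^2}.\]
Therefore
\[Y^{3/2}\,\frac d{dk}\frac{dW}{d\ell}\le w_1H\Bigl[G(1-G)-\frac Y{1-k^2}\Bigr]+w_2G\Bigl[H(1-H)-\frac Y{1-k^2}\Bigr].\]

The first bracket is negative if $G\ge1$. Let $G<1$ and put $g=u_2+u_1k$, so that $g<1-k^2$. Since $V^2=(1-k^2)(1-u_1^2)-g^2$, the bracket is nonpositive exactly when $g\le1-u_1^2$. For $k\ge u_1$ this follows from $g<1-k^2$. For $k<u_1$ it follows from $g\le\frac12+u_1^2$. The second bracket is treated in the same way.
\end{proof}

\subsection{Proof of Proposition \ref{ineq}}

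The weighted sum of the angles of all faces equals $2\pi\sum w_v$. If a marked edge is short, it divides its quadrilateral into two triangles. If it is not short, we replace the quadrilateral according to Lemma \ref{flex}. The new diagonal of length $\pi/2$ is either the marked edge or the second diagonal, and in the latter case we call the edge switched. This defines the state. We obtain twenty triangles with sides in $[\pi/3,\pi/2]$, and their weighted sum of angles is at most $2\pi\sum w_v$.

Apply Lemma \ref{ordinary} to the ordinary triangles and Lemma \ref{special} to the special ones. In the charges use $t_jt_k\le\min\{t_j,t_k\}$. For a quadrilateral whose diagonal has $t=1$, the terms not involving its sides add up to $\alpha+A$ times the sum of its four weights, whichever diagonal is used. So a switched edge may be counted as the marked edge with $t_g=1$. Summing, we get
\[\sum_g\bigl(s_gt_g+\delta_g\min\{t_g,1-t_g\}\bigr)\le\frac1A\sum_vw_v(2\pi-\alpha\deg v).\]
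Since $2\pi=4\alpha+2A$ and $\alpha=(1+\rho)A$, we have
\[\frac{2\pi-\alpha\deg v}{A}=(6-\deg v)-\rho(\deg v-4).\]
By the definition of a reference set, the right side of the inequality equals $\sum_{g\in R}\sigma_g$. \ \rule{0.5em}{0.5em}

\end{document}
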